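\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[top=3.2cm,bottom=3cm,left=2.7cm,right=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}

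\title[Copositivity and nonseparable signed supports via convexity]
{Copositivity and nonseparable signed supports\\ via elementary convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feliu, Ferrer and Telek showed that the copositivity of a signomial is decided
by the first point at which a path of coefficients meets a signed discriminant.
For nonseparable signed supports with interior negative exponents, they showed
that copositive signomials are sums of nonnegative circuits, and that the
critical system along the path has a single positive zero, which is
nondegenerate. We give short, self-contained proofs of these three theorems.
The decomposition into circuits comes from one separating hyperplane, whose
logarithm induces the only regular subdivision that has to be examined. This
argument also removes the assumption that the negative exponents are interior.
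\end{abstract}

\maketitle

\section{Introduction}

A signomial is a linear combination of monomials with real exponents, regarded
as a function on $\R^n_{>0}$. It is \emph{copositive} if it takes no negative
value. A common way to certify copositivity, studied systematically by Reznick
\cite{Reznick}, is to add up instances of the arithmetic--geometric mean
inequality. This leads to sums of nonnegative circuits (SONC) \cite{IdW} and to
SAGE certificates \cite{CS}, which are equivalent \cite{MCW,Wang}. Such a
certificate need not exist, and one would like to know which exponents and
signs guarantee that it does.

We therefore write
\begin{equation}\label{eq:f}
 f=\sum_{a\in\A_+}c_a\,x^a-\sum_{b\in\A_-}c_b\,x^b ,\qquad c_a,c_b>0,
\end{equation}
where the disjoint finite sets $\A_+,\A_-\subseteq\R^n$ form the \emph{signed
support} of $f$. If $\A_-$ is empty, then $f$ is trivially SONC, and if
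$\A_-\not\subseteq\conv(\A_+)$, then $f$ is not copositive. So we assume
throughout that
\[
 \varnothing\neq\A_-\subseteq P\coloneqq\conv(\A_+).
\]
Copositivity was known to imply a SONC decomposition when $\A_+$ is the vertex
set of a simplex \cite{IdW,MCW,Wang}, when $\A_-$ is one point
\cite{MCW,Wang}, and, for integer exponents, when $P$ has a simple vertex and
$\A_-$ lies in one open region cut out by the hyperplanes spanned by $\A_+$
\cite[Theorem 4.1]{Wang}. In all these cases the signed support is
\emph{nonseparable}: every regular subdivision of $\A_+$ has a cell that
contains $\A_-$. This notion appears in the work of Feliu, Ferrer and Telek
\cite{FFT}, who attribute it to a manuscript of Telek and de Wolff \cite{TdW}
that we have not seen.

Our purpose is to give simpler proofs of the three main theorems of \cite{FFT},
which we label as they do. Fix heights $h(b)>0$ for $b\in\A_-$ and put
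\[
 f_t\coloneqq\sum_{a\in\A_+}c_a\,x^a-\sum_{b\in\A_-}c_b\,t^{h(b)}x^b ,
 \qquad t>0 .
\]
For a face $\Gamma$ of $P$, the truncation $f_t^\Gamma$ is the sum of the terms
with exponent in $\Gamma$. The parameters at which the path $f_t$ meets the
signed discriminant form the set
\[
 T\coloneqq\{t>0 : f_t^\Gamma\text{ has a positive singular zero for some face }
 \Gamma\text{ of }P\}.
\]

\begin{mainthm}[Theorem \ref{thm:criterion}]\label{A}
The set $T$ has a least element $t_*$, and $f$ is copositive exactly when
$t_*\geq1$.
\end{mainthm}

The proof in \cite{FFT} shows that a union of discriminants is closed, and then
uses that the topology of the zero set is locally constant outside this union
\cite{BHT}. We define $t_*$ instead as the last parameter for which $f_t$ is
copositive. It then suffices to find a zero of some truncation of $f_{t_*}$,
since any such zero is a minimum and hence singular.

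\begin{mainthm}[Theorem \ref{thm:sonc}]\label{B}
A signomial with nonseparable signed support is copositive exactly when it is
SONC.
\end{mainthm}

In \cite{FFT} this is proved when $\A_-$ lies in the relative interior of $P$
or of one of its faces. The proof there uses Theorem \ref{A} to reduce to
singular signomials. These are decomposed by solving a linear system indexed by
simplices, which takes two geometric lemmas, a rank computation, a solvability
criterion from \cite{Wang} and a perturbation of the exponents.

We need none of these steps. If $f$ is not SONC, some linear functional $L$
separates it from the copositive circuits. We apply nonseparability to the
subdivision induced by the heights $\log L(x^a)$. The slope of the lifted cell
containing $\A_-$ is then the logarithm of a point at which $f$ is negative.

The closest antecedent of this argument is the duality proof of the simplex
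case by Murray, Chandrasekaran and Wierman \cite[Section 4]{MCW}, and the plan
of comparing a dual vector with a point evaluation is taken from there. A
different separation argument for simplices is given in \cite{AETW}. The dual
of the SONC cone is described in \cite{DNT,KNT}, and Forsg{\aa}rd and de Wolff
\cite{FdW} showed that regular subdivisions govern the boundary of the SONC
cone. What we add is the observation that nonseparability supplies the point
evaluation for an arbitrary set $\A_+$.

\begin{mainthm}[Theorem \ref{thm:unique}]\label{C}
Suppose that $(\A_+,\A_-)$ is nonseparable, $\dim P=n$ and
$\A_-\subseteq\intt(P)$. Then $T=\{t_*\}$, the signomial $f_{t_*}$ has a single
positive singular zero $x_*$, and the critical system of $f_t$, in the unknowns
$(t,x)$, has invertible Jacobian matrix at $(t_*,x_*)$.
\end{mainthm}

In \cite{FFT} this is deduced from an explicit SONC decomposition, together
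with results on singular loci \cite{FdW} and on Hessians \cite{DRT}. We obtain
it from Theorem \ref{A} and one inequality of Jensen type, without using
circuits.

Sections \ref{sec:criterion}, \ref{sec:sonc} and \ref{sec:critical} contain the
proofs of Theorems \ref{A}, \ref{B} and \ref{C}, including the more general
forms stated in the body of \cite{FFT}. One side assertion there needs a
correction, given in Remark \ref{rk:endpoint}. Besides basic facts on faces of
polytopes, we use only the separation of a point from a closed convex cone,
Carath\'eodory's theorem and the arithmetic--geometric mean inequality.

\section{Copositivity and singular truncations}\label{sec:criterion}

We collect some standard facts in Subsection \ref{sub:notation} and prove
Theorem \ref{A} in Subsection \ref{sub:criterion}.

\subsection{Notation and basic facts}\label{sub:notation}

Let $\A=\A_+\cup\A_-$, so that $P=\conv(\A)$ and all vertices of $P$ lie in
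$\A_+$. Faces are nonempty, and a polytope counts as one of its faces. We write
$\star$ for the componentwise product, $\one=(1,\dots,1)$,
$s^w=(s^{w_1},\dots,s^{w_n})$ for $s>0$ and $w\in\R^n$, and
$x^p=x_1^{p_1}\cdots x_n^{p_n}$. All zeros are taken in the positive orthant.

If $\ell(p)=\ell_0+\langle p,y\rangle$ is an affine function on $\R^n$, then
\begin{equation}\label{eq:exp}
 e^{\ell(p)}=r\,z^p,\qquad\text{where } r=e^{\ell_0}>0
 \text{ and } z=e^y\in\R^n_{>0}.
\end{equation}

A \term{singular zero} of $f$ is a zero of its \term{critical system}
$(f,\,x_1\partial_1f,\dots,x_n\partial_nf)$. Taking linear combinations of
these $n+1$ equations, we see that $z$ is a singular zero if and only if
\begin{equation}\label{eq:singular}
 \sum_{a\in\A_+}c_a\,z^a\,\ell(a)=\sum_{b\in\A_-}c_b\,z^b\,\ell(b)
 \qquad\text{for all affine functions }\ell .
\end{equation}
Every zero of a copositive signomial is a minimum, and is therefore singular.

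Finally, let $g$ be any nonzero signomial and let $\Gamma$ be a face of its
Newton polytope, that is, of the convex hull of its exponents. Choose $w$ such
that $\langle w,\cdot\rangle$ attains its maximum $m$ over this polytope
exactly on $\Gamma$. Then
\begin{equation}\label{eq:truncation}
 g^\Gamma(x)=\lim_{s\to\infty}s^{-m}g(s^w\star x).
\end{equation}
In particular, truncations of copositive signomials are copositive.

\subsection{The last copositive signomial on the path}\label{sub:criterion}

The following lemma is the familiar description of the boundary of a
nonnegative toric variety; see \cite{PS}. We include a direct proof.

\begin{lemma}\label{lem:limit}
Every sequence in $\R^n_{>0}$ has a subsequence $(x_k)$ for which there are
numbers $r_k>0$, a face $\Gamma$ of $P$ and a point $z\in\R^n_{>0}$ with
\[
 r_k\,x_k^a\to z^a\quad\text{for }a\in\A\cap\Gamma,\qquad
 r_k\,x_k^a\to 0\quad\text{for }a\in\A\setminus\Gamma .
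\]
\end{lemma}

\begin{proof}
Pass to a subsequence in which the same $a_0\in\A$ maximises $x_k^a$ over
$a\in\A$ for all $k$. The affine functions $\ell_k(p)=\log x_k^{p-a_0}$ are
then nonpositive on $P$. Passing to a further subsequence, we may assume that
$\ell_k(a)$ converges in $[-\infty,0]$ for each $a\in\A$.

Let $\Gamma$ be the set of $p\in P$ for which the sequence $\ell_k(p)$ is
bounded. It is convex and contains $a_0$. Since $\ell_k\le0$ on $P$, a segment
in $P$ with a relative interior point in $\Gamma$ has both endpoints in
$\Gamma$. Hence $\Gamma$ is a face. On $\A\setminus\Gamma$ we have
$\ell_k\to-\infty$. On $\A\cap\Gamma$ the limit agrees with an affine function
$\ell$, because the restrictions of affine functions form a linear, hence
closed, subspace of $\R^{\A\cap\Gamma}$. Take $r,z$ as in \eqref{eq:exp} and
put $r_k=1/(r\,x_k^{a_0})$.
\end{proof}

Let $\F$ be the set of faces $\Gamma$ of $P$ that meet $\A_-$ and have no
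proper face containing $\A_-\cap\Gamma$. A face that meets the relative
interior of another face contains it. Therefore, for a face $\Gamma$,
\begin{equation}\label{eq:oneface}
 \A_-\subseteq\relint(\Gamma)\quad\Longrightarrow\quad\F=\{\Gamma\}.
\end{equation}

\begin{theorem}\label{thm:criterion}
For every $f$ as in \eqref{eq:f} and all heights $h(b)>0$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item The set $T$ has a least element $t_*$, and $f_t$ is copositive if and
only if $t\le t_*$. In particular, $f=f_1$ is copositive if and only if
$t_*\ge1$.
\item If $f_t^\Gamma$ has a singular zero, then $\Gamma\in\F$. So only the
faces in $\F$ contribute to $T$.
\item The signomial $f_t$ has no zero if $t<t_*$ and has a zero if $t>t_*$.
If $\A_-\subseteq\relint(P)$, then $f_{t_*}$ has a zero too.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $b\in P$ we have $x^b\le\max_{a\in\A_+}x^a$. So $f_t$ is copositive
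whenever $\sum_{b\in\A_-}c_b\,t^{h(b)}\le\min_{a\in\A_+}c_a$, which holds for
small $t$. For large $t$ we have $f_t(\one)<0$. As $f_t(x)$ is continuous and
decreasing in $t$, the parameters for which $f_t$ is copositive form an
interval $(0,t_*]$ with $0<t_*<\infty$. We show that $t_*=\min T$.

Let $t<t_*$ and let $\Gamma$ be a face. If $\Gamma$ meets $\A_-$, then
$f_t^\Gamma>f_{t_*}^\Gamma\ge0$ by \eqref{eq:truncation}. Otherwise all terms
of $f_t^\Gamma$ are positive. In both cases $f_t^\Gamma$ has no zero, so
$t\notin T$.

Now choose $t_k>t_*$ with $t_k\to t_*$, and points $x_k$ with $f_{t_k}(x_k)<0$.
Along the subsequence given by Lemma \ref{lem:limit},
\[
 f_{t_*}^\Gamma(z)=\lim_{k\to\infty}r_k\,f_{t_k}(x_k)\le0 .
\]
Since $f_{t_*}^\Gamma$ is copositive, $z$ is a zero of it, and hence a singular
zero. Thus $t_*\in T$.

(ii) As $f_t^\Gamma$ has a zero, $\Gamma$ meets $\A_-$. Suppose that
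$\A_-\cap\Gamma$ lies in a proper face $\Gamma'$ of $\Gamma$. Take an affine
function $\ell$ that vanishes on $\Gamma'$ and is positive on
$\Gamma\setminus\Gamma'$. In \eqref{eq:singular} for $f_t^\Gamma$, the
right-hand side is zero. The left-hand side is positive, because some vertex of
$\Gamma$ lies outside $\Gamma'$. This is a contradiction.

(iii) The case $t<t_*$ was treated in (i). If $t>t_*$, then $f_t$ takes a
negative value. It also takes a positive value, by \eqref{eq:truncation} at a
vertex of $P$, so it has a zero. If $\A_-\subseteq\relint(P)$, then $\F=\{P\}$,
and the last claim follows from (ii) and $t_*\in T$.
\end{proof}

\begin{remark}\label{rk:endpoint}
It is stated in \cite[Theorem 2.9(i)]{FFT} that $f_t$ has a zero exactly when
$t\ge t_*$, with no interior assumption. This can fail at $t=t_*$. For
$f_t=1-2t\,x_1+x_1^2+x_2$ we have $T=\{1\}$, but $f_1=(1-x_1)^2+x_2$ has no
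positive zero. Part (iii) is the corrected statement. The criterion for
copositivity is not affected.
\end{remark}

\section{Nonseparability and SONC decompositions}\label{sec:sonc}

In Subsection \ref{sub:nonsep} we spell out nonseparability in terms of affine
functions, and in Subsection \ref{sub:sonc} we prove Theorem \ref{B}. Nothing
from Subsection \ref{sub:criterion} is used.

\subsection{Nonseparable pairs}\label{sub:nonsep}

The \term{regular subdivision} of $\A_+$ induced by $\omega\colon\A_+\to\R$
consists of the projections of the lower faces of
$\conv\{(a,\omega(a)):a\in\A_+\}$. In other words, its cells are the polytopes
$\conv\{a\in\A_+:\ell(a)=\omega(a)\}$, where $\ell$ is an affine function with
$\ell\le\omega$ on $\A_+$. So the definition from the introduction reads as
follows.

\begin{definition}\label{def:nonsep}
The pair $(\A_+,\A_-)$ is \term{nonseparable} if for every
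$\omega\colon\A_+\to\R$ there are an affine function $\ell$ and a set
$E\subseteq\A_+$ such that
\begin{equation}\label{eq:N}
 \ell\le\omega\ \text{ on }\A_+,\qquad \ell=\omega\ \text{ on }E,\qquad
 \A_-\subseteq\conv(E).
\end{equation}
\end{definition}

This is the definition in the introduction of \cite{FFT}. Their Definition 3.1
asks that $\A_-$ lie in a top-dimensional cell of the common refinement of all
regular subdivisions. Such a cell lies in a cell of each regular subdivision,
so our results apply under that definition as well.

\subsection{Separating a signomial from the circuits}\label{sub:sonc}

A pair $(S,\{b\})$ with $b\notin S$ is a \term{circuit} if $S$ is affinely
independent and $b\in\relint(\conv(S))$. A \term{circuit signomial} is either a
monomial with positive coefficient or a signomial whose signed support is a
circuit. A signomial is \term{SONC} if it is a finite sum of copositive circuit
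signomials.

Let $W$ be the real vector space spanned by the monomials $x^a$ with $a\in\A$.
Let $W_+\subseteq W$ be the closed orthant of signomials whose coefficients are
nonnegative on $\A_+$ and nonpositive on $\A_-$. Denote by $K_0$ the set of
elements of $W_+$ with all exponents in $\A_+$. For each circuit $(S,\{b\})$
with $S\subseteq\A_+$ and $b\in\A_-$, denote by $K_{S,b}$ the set of copositive
elements of $W_+$ with all exponents in $S\cup\{b\}$. Put
\[
 K\coloneqq K_0+\sum_{(S,\{b\})}K_{S,b}.
\]
The next lemma is routine; compare \cite{KNT}.

\begin{lemma}\label{lem:closed}
The set $K$ is a closed convex cone, and its elements are SONC.
\end{lemma}

\begin{proof}
The finitely many summands are closed convex cones in the orthant $W_+$, where
coefficients cannot cancel. So if a sequence of sums converges, then the
sequences of summands are bounded. They converge along a common subsequence,
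and the limit of the sums lies in $K$.

Let $g\in K_{S,b}$. If $x^b$ does not occur in $g$, then $g$ lies in $K_0$ and
is a sum of positive monomials. If $x^b$ occurs, then so does $x^a$ for every
$a\in S$. Indeed, otherwise $b$ would be a vertex of the Newton polytope of
$g$, and the truncation at $b$ would be negative, contrary to
\eqref{eq:truncation}. So in this case $g$ is a copositive circuit signomial.
\end{proof}

\begin{theorem}\label{thm:sonc}
If $(\A_+,\A_-)$ is nonseparable, then $f$ is copositive if and only if $f$ is
SONC.
\end{theorem}

\begin{proof}
A SONC signomial is copositive. Conversely, suppose that $f$ is not SONC. By
Lemma \ref{lem:closed}, $f$ lies outside the closed convex cone $K$, so there
is a linear functional $L$ on $W$ with
\[
 L\ge0\ \text{ on }K,\qquad L(f)<0 .
\]
Both properties persist if we add to $L$ a small positive multiple of the
evaluation at $\one$. Since $x^a\in K$ for $a\in\A_+$, we may thus assume that
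$L(x^a)>0$ for all $a\in\A_+$.

Take $\ell$ and $E$ as in \eqref{eq:N} for $\omega(a)=\log L(x^a)$, and write
$e^{\ell(p)}=r\,z^p$ as in \eqref{eq:exp}. Then
\begin{equation}\label{eq:plus}
 L(x^a)\ge r\,z^a\quad\text{for }a\in\A_+,\qquad
 \text{with equality for }a\in E .
\end{equation}
Let $b\in\A_-$. Since $b\in\conv(E)$, Carath\'eodory's theorem gives an
affinely independent set $S\subseteq E$ and weights $\lambda_a>0$ with
$\sum_{a\in S}\lambda_a=1$ and $\sum_{a\in S}\lambda_a\,a=b$. By the weighted
arithmetic--geometric mean inequality, the signomial
\[
 q\coloneqq\sum_{a\in S}\lambda_a\,\frac{x^a}{z^a}-\frac{x^b}{z^b}
\]
is copositive, so $q\in K_{S,b}$. The equality case of \eqref{eq:plus} gives
$0\le L(q)=r-L(x^b)/z^b$. Hence
\begin{equation}\label{eq:minus}
 L(x^b)\le r\,z^b\quad\text{for }b\in\A_- .
\end{equation}
By \eqref{eq:plus} and \eqref{eq:minus},
\[
 r\,f(z)\le\sum_{a\in\A_+}c_a\,L(x^a)-\sum_{b\in\A_-}c_b\,L(x^b)=L(f)<0 ,
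\]
so $f$ is not copositive.
\end{proof}

The following consequence contains \cite[Theorem 3.16]{FFT}, in which $\A_-$ is
required to lie in $\relint(\Gamma)$.

\begin{corollary}\label{cor:face}
Let $\Gamma$ be a face of $P$ containing $\A_-$ such that
$(\A_+\cap\Gamma,\A_-)$ is nonseparable. Then $f$ is copositive if and only if
$f$ is SONC.
\end{corollary}

\begin{proof}
If $f$ is copositive, then so is $f^\Gamma$, which is therefore SONC by Theorem
\ref{thm:sonc}. The remaining terms of $f$ are positive monomials. The converse
is clear.
\end{proof}

\begin{example}
Let $\A_+=\{0,4\}^2$ and $\A_-=\{(2,0),(2,1)\}$. Each of the three subdivisions
of the square has a cell containing the triangle with vertices $(0,0)$, $(4,0)$
and $(2,2)$, so the pair is nonseparable and Theorem \ref{thm:sonc} applies.
One negative exponent is on an edge and the other is interior, so
\cite[Theorem 3.16]{FFT} does not apply.
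\end{example}

\section{The critical system of a nonseparable support}\label{sec:critical}

In Subsection \ref{sub:jensen} we show that a singular zero gives rise to an
inequality for all convex functions. Theorem \ref{C} is derived in Subsection
\ref{sub:unique} from two instances of it.

\subsection{An inequality of Jensen type}\label{sub:jensen}

We subtract an affine function from a convex one so that all terms of a sum
acquire the same sign. In one variable this device is classical; see \cite{KN}.

\begin{lemma}\label{lem:jensen}
Let $(\A_+,\A_-)$ be nonseparable and let $z$ be a singular zero of $f$. Then
every convex function $\varphi\colon\R^n\to\R$ satisfies
\[
 J(\varphi)\coloneqq\sum_{a\in\A_+}c_a\,z^a\,\varphi(a)
 -\sum_{b\in\A_-}c_b\,z^b\,\varphi(b)\ \ge\ 0 .
\]
The inequality is strict if $\A_-$ meets $\relint(P)$ and $\varphi$ is not
affine on $P$.
\end{lemma}

\begin{proof}
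Take $\ell$ and $E$ as in \eqref{eq:N} for $\omega=\varphi|_{\A_+}$. The convex
function $\psi=\varphi-\ell$ is nonnegative on $\A_+$. It vanishes on $E$, so
it is nonpositive on $\A_-\subseteq\conv(E)$. By \eqref{eq:singular} we have
$J(\ell)=0$, and hence $J(\varphi)=J(\psi)\ge0$.

If $J(\psi)=0$, then $\psi$ vanishes on $\A$, and so $\psi\le0$ on $P$. If
moreover $\A_-$ meets $\relint(P)$, then the convex function $\psi|_P$ attains
its maximum at a relative interior point, and is thus constant. So
$\varphi=\ell$ on $P$.
\end{proof}

\begin{proposition}\label{prop:singular}
Let $(\A_+,\A_-)$ be nonseparable and let $z$ be a singular zero of $f$. Then
$f$ is copositive. If in addition $\dim P=n$ and $\A_-$ meets $\intt(P)$, then
$z$ is the only zero of $f$, and the Hessian of $y\mapsto f(z\star e^y)$ at
$y=0$ is positive definite.
\end{proposition}

\begin{proof}
For $y\in\R^n$ we have
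\[
 f(z\star e^y)=J\big(e^{\langle\cdot,y\rangle}\big),\qquad
 \frac{d^2}{ds^2}\Big|_{s=0}f(z\star e^{sy})=J\big(\langle\cdot,y\rangle^2\big).
\]
The functions $e^{\langle\cdot,y\rangle}$ and $\langle\cdot,y\rangle^2$ are
convex. If $\dim P=n$ and $y\ne0$, neither is affine on $P$. All claims now
follow from Lemma \ref{lem:jensen}.
\end{proof}

Together with Theorem \ref{thm:sonc}, this shows that singular signomials with
nonseparable signed support are SONC, which is \cite[Theorem 3.15]{FFT}.

\subsection{Uniqueness and nondegeneracy}\label{sub:unique}

The two parts of our last theorem are \cite[Theorems 3.17 and 4.5]{FFT}.

\begin{theorem}\label{thm:unique}
Let $\Gamma$ be a face of $P$ such that $\A_-\subseteq\relint(\Gamma)$ and
$(\A_+\cap\Gamma,\A_-)$ is nonseparable.
\begin{enumerate}[label=(\roman*)]
\item We have $T=\{t_*\}$.
\item If $\Gamma=P$ and $\dim P=n$, then the system
\[
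 F(t,x)\coloneqq\big(f_t(x),\,x_1\partial_1f_t(x),\dots,x_n\partial_nf_t(x)\big)
\]
has exactly one zero $(t_*,x_*)$ in $\R_{>0}\times\R^n_{>0}$, and its Jacobian
matrix at this zero is invertible.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $t\in T$. By Theorem \ref{thm:criterion}(ii) and \eqref{eq:oneface},
$f_t^\Gamma$ has a singular zero, so it is copositive by Proposition
\ref{prop:singular}. As $f_t\ge f_t^\Gamma$, the signomial $f_t$ is copositive
too. Theorem \ref{thm:criterion}(i) gives $t\le t_*=\min T$.

(ii) By (i) and its proof, $f_t$ has a singular zero exactly when $t=t_*$. This
zero $x_*$ is unique by Proposition \ref{prop:singular}. Put
$G(t,y)=f_t(x_*\star e^y)$. Under the change of coordinates $x=x_*\star e^y$,
the system $F$ becomes $(G,\nabla_yG)$. Since $\nabla_yG(t_*,0)=0$, its
Jacobian matrix at $(t_*,0)$ is
\[
 \begin{pmatrix}
  \partial_tG(t_*,0) & 0\\
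  \ast & \Hess_yG(t_*,0)
 \end{pmatrix}.
\]
The upper left entry equals
$-\sum_{b\in\A_-}c_b\,h(b)\,t_*^{h(b)-1}x_*^b$, which is negative. The lower
right block is positive definite by Proposition \ref{prop:singular}. Hence the
matrix is invertible.
\end{proof}

\end{document}
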